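\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{discussion}{Discussion}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\zero}{\hat{0}}
\newcommand{\un}{\hat{1}}
\newcommand{\Com}{\mathbf{Com}}
\newcommand{\Lie}{\mathbf{Lie}}
\newcommand{\Gerst}{\mathbf{Gerst}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\RKLS}{\mathbf{RKLS}}
\newcommand{\LKLS}{\mathbf{LKLS}}
\newcommand{\iRKLS}{\widehat{\mathbf{RKLS}}}
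\newcommand{\iLKLS}{\widehat{\mathbf{LKLS}}}
\newcommand{\HR}{\mathrm{HR}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Kazhdan--Lusztig--Stanley complexes\\ and the law of inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Coron's theorem that the four Kazhdan--Lusztig--Stanley complexes of a geometric lattice have cohomology in at most one degree in each weight. The main step counts the positive squares of a quadratic form before and after deleting an atom. This step is plain linear algebra, and by itself it shows that Kazhdan--Lusztig polynomials of geometric lattices have non-negative coefficients. We also show by an example that the theorem does not extend to all posets whose Gerstenhaber operad is Koszul.
\end{abstract}

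\section{Introduction}

The Kazhdan--Lusztig polynomials of a Coxeter group (\cite{KL}) and the $g$-polynomial of a polytope solve the same kind of recursion, which \cite{Stanley} formulated for any graded poset equipped with a kernel. The solutions are called Kazhdan--Lusztig--Stanley (KLS) polynomials. We are concerned with geometric lattices, where the kernel is the characteristic polynomial $\chi$.

\begin{defi}[Kazhdan--Lusztig polynomial, \cite{EPW}]
The polynomials $P_{\cL}$, for $\cL$ a geometric lattice, are determined by $P_{\cL}=1$ in rank $0$, by $\deg P_{\cL}<\rk\cL/2$ in positive rank, and by
\[
t^{\rk \cL}P_{\cL}(t^{-1})=\sum_{G\in\cL}\chi_{[\zero,G]}(t)\,P_{[G,\un]}(t).
\]
\end{defi}

In all three families the coefficients are non-negative. This was proved by building a combinatorial Hodge theory, in \cite{Karu} for polytopes, in \cite{EW} for Coxeter groups and in \cite{SHT} for geometric lattices. The long induction of the last paper can now be replaced by the decomposition theorem of \cite{AHL}, which takes the Hodge theory of Chow rings of matroids as its input.

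A different route was opened by \cite{Coron}. The bar construction of an operad $\Gerst$, indexed by geometric lattices, contains four weight-graded subcomplexes $\RKLS$, $\LKLS$, $\iRKLS$ and $\iLKLS$ (Definition \ref{defKLS}). Up to sign, the coefficients of $P_{\cL}$ and of the inverse Kazhdan--Lusztig polynomial are among their Euler characteristics. The main theorem of that paper locates the cohomology of these complexes, and the purpose of this article is to give a simple proof of it.

\medskip

The difficulty lies in half weight, where some quadratic form has to be shown nondegenerate. We do this by computing its signature. In Section \ref{secsheaf} we attach a filtered quadratic space to each element of the lattice. In Section \ref{secdel} we observe that the form at $\zero$ is the sum of a form coming from the deletion of an atom and a form coming from its contraction. The number of positive squares of a form is subadditive, and the resulting inequality turns out to be sharp. No Chow ring, Lefschetz operator or deformation argument is involved. Sections \ref{seckos} and \ref{secKLS} carry the result over to the KLS complexes, without Gr\"obner bases for operads, Orlik--Solomon algebras or spectral sequences. The results we quote are Folkman's theorem, the diamond lemma and two basic facts on Koszul algebras.

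Several ideas are borrowed. The sheaves of Section \ref{secsheaf} are a filtered, self-dual version of the sheaves on the lattice of flats in \cite{BP} and \cite{Parity}; the latter paper also studies their decomposition into indecomposables and their behaviour under deletion. Our positivity axiom is a form of the local Hodge--Riemann relations of \cite{Williamson} and \cite{SHT}, and reading such relations as a signature goes back at least to \cite{McMullen}. Deletion is used to study $P_{\cL}$ in \cite{BV} and \cite{SHT}. The passage from Statement ii) to Statement i) below is a condensed form of the lattice path argument of \cite{Coron}. To our knowledge, the count of squares in Section \ref{secdel} is new.

\begin{theo}[{\cite[Theorem 1.3]{Coron}}]\label{theomain}
Let $\cL$ be a geometric lattice of rank $k\geq1$, and let $\mathbf{K}_{(i)}$ be the part of weight $i$ of any one of $\RKLS(\cL)$, $\LKLS(\cL)$, $\iRKLS(\cL)$, $\iLKLS(\cL)$.
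\begin{enumerate}[i)]
\item The cohomology of $\mathbf{K}_{(i)}$ vanishes outside degree $i$ if $i<k/2$, and outside degree $i-1$ if $i>k/2$.
\item For even $k$, the complex $\mathbf{K}_{(k/2)}$ is acyclic.
\end{enumerate}
\end{theo}

In \cite[Theorem 5.8]{Coron} (we refer throughout to the arXiv version) the same conclusion is asserted for every collection of graded posets on which $\Gerst$ is Koszul, geometric lattices being the one example given. We do not prove that extension, because it is false: see Example \ref{excounter}. What remains true in that generality is that ii) implies i) (Proposition \ref{propformal}).

\section{Polarized sheaves: first definitions and examples}\label{secsheaf}

Vector spaces are finite dimensional over $\Q$, and forms are symmetric bilinear. Let $\ind q$ be the number of positive squares of a form $q$. By Sylvester's law of inertia, $\ind q+\ind(-q)$ is the rank of $q$, and $\ind q$ is the least codimension of a subspace on which $q\leq0$. Intersecting two such subspaces gives
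\begin{equation}\label{eqind}
\ind(q_1+q_2)\leq \ind q_1+\ind q_2 .
\end{equation}
We also use that, for a subspace $W$ of an orthogonal sum $V_1\oplus V_2$ of nondegenerate spaces,
\begin{equation}\label{eqperp}
\text{the orthogonal of $W\cap V_1$ in $V_1$ is the projection of $W^{\perp}$ to $V_1$.}
\end{equation}

Let $\cL$ be a geometric lattice of rank $k$. We write $F\lessdot H$ when $H$ covers $F$. If $H\neq H'$ both cover $F$, then $H\vee H'$ covers both. We put $r(F)\coloneqq k-\rk F$, and we let $h(F)$ be the largest integer strictly less than $r(F)/2$.

Let $\Sigma\subset\cL$ be an upper set. Suppose given a space $V_G$ with a nondegenerate form for each $G\in\Sigma$, and for each $F\in\Sigma$ an increasing filtration $(V(F)^j)_{j\in\Z}$, running from $0$ to the whole space, of the orthogonal sum
\[
V(F)\coloneqq\bigoplus_{G\geq F}V_G .
\]
All these forms are denoted by $b$, and $y_H$ is the projection onto $V(H)$. For $F\in\Sigma$, let $V_F^j$ be the projection of $V(F)^j$ to $V_F$, and put
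\[
n_F^j\coloneqq\ind\big((-1)^{r(F)+j}\,b\,|_{V_F^j}\big).
\]
For any $F\in\cL$ whose covers all lie in $\Sigma$, put $V({>}F)\coloneqq\bigoplus_{G>F}V_G$ and
\begin{align*}
X_F^j&\coloneqq\{x\in V({>}F) : y_Hx\in V(H)^j\text{ for all }H\gtrdot F\}, &
Y_F^j&\coloneqq\sum_{H\gtrdot F}V(H)^{j-1},\\
m_F^j&\coloneqq\ind\big((-1)^{r(F)+j+1}\,b\,|_{X_F^j}\big), &
d_F^j&\coloneqq\dim X_F^j-\dim Y_F^j .
\end{align*}

\begin{defi}[Sheaf, polarized sheaf]
These data form a \emph{sheaf} $V$ on $\Sigma$ if for all $F\in\Sigma$ and all $j$ we have
\begin{itemize}
\item[(S1)] $V(F)^j\cap V({>}F)=Y_F^j$,
\item[(S2)] the orthogonal of $V(F)^j$ in $V(F)$ is $V(F)^{r(F)-1-j}$,
\item[(S3)] $V(F)^{h(F)}\cap V_F=0$.
\end{itemize}
The sheaf is \emph{polarized} if moreover
\begin{itemize}
\item[(S4)] $\dim V_F^j=n_F^j+n_F^{j-1}$.
\end{itemize}
An isomorphism of sheaves is a family of isometries of the spaces $V_G$ which respects the filtrations.
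\end{defi}

The sum $n_F^j+n_F^{j-1}$ never exceeds the rank of $b$ on $V_F^j$. Thus (S4) says that $b$ is nondegenerate on every $V_F^j$, and that the orthogonal of $V_F^{j-1}$ in $V_F^j$ is definite of sign $(-1)^{r(F)+j}$.

\begin{ex}[Boolean lattices]\label{exbool}
Let $\cL=\{0,1\}^k$ and let $U$ be a positive definite space. Take $V_G\coloneqq U$, with its form multiplied by $(-1)^{r(G)}$. Then $V(F)$ is the space of $U$-valued functions on the cube $[F,\un]$, which we filter by polynomial degree. A polynomial vanishing at $F$ has no constant term, which gives (S1). The alternating sum over the cube of a polynomial of degree less than $r(F)$ is zero, which gives (S2) after counting dimensions. A nonzero function supported at $F$ has degree $r(F)$, which gives (S3). Finally $V_F^j$ is $0$ for $j<0$ and $V_F$ for $j\geq0$, which gives (S4).
\end{ex}

\begin{lemma}\label{lemlocal}
Let $V$ be a sheaf on $\Sigma$, and let $F\in\cL$ have all its covers in $\Sigma$. Write $r=r(F)$ and $h=h(F)$.
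\begin{enumerate}[a)]
\item The orthogonal of $Y_F^j$ in $V({>}F)$ is $X_F^{r-1-j}$.
\item For $j\leq h$, the space $Y_F^j$ lies in the radical of $b|_{X_F^j}$. Hence $m_F^j+m_F^{j-1}\leq d_F^j$, and if equality holds then $Y_F^j$ is the whole radical.
\item Suppose $F\in\Sigma$. The projection of $V(F)^j$ to $V({>}F)$ is $X_F^j$. For $j\leq h$, the space $V(F)^j$ is the graph of a surjection $X_F^j\to V_F^j$ which has kernel $Y_F^j$ and pulls $b$ back to $-b$; thus $\dim V_F^j=d_F^j$ and $n_F^j=m_F^j$. For $j\geq r-1-h$, and in particular for $j>h$, we have $V_F^j=V_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement a) is (S2) at the covers of $F$. By a), (S2) and \eqref{eqperp},
\begin{equation}\label{eqdual}
\text{(S1) holds in degree $r-1-j$}\iff V(F)^j\text{ projects onto }X_F^j .
\end{equation}
For $j\leq h$ this projection is injective by (S3), so $V(F)^j$ is a graph. The kernel is given by (S1). The graph is isotropic by (S2), as $j\leq r-1-j$, and this is the claim about the forms. The last assertion of c) follows from (S3), (S2) and \eqref{eqperp}.

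For b), let $H\neq H'$ cover $F$ and let $x\in V(H)^{j-1}$. Then $y_Hx=x\in V(H)^j$. By c) at $H$ and (S1) at $H'$,
\[
y_{H'}x=y_{H\vee H'}x\in V(H\vee H')^{j-1}\subset V(H')^j .
\]
Therefore $Y_F^j\subset X_F^j$. For $j\leq h$ we have $X_F^j\subset X_F^{r-1-j}$, which is orthogonal to $Y_F^j$.
\end{proof}

\begin{defi}[Source, Hodge--Riemann condition]
Let $V$ be a polarized sheaf on $\Sigma$. For $F\in\Sigma$, let $U_F$ be the orthogonal of $V_F^{h(F)}$ in $V_F$. We call $F$ a \emph{source} if $U_F\neq0$. For $F\in\cL$ with all its covers in $\Sigma$, we consider the condition
\[
(\HR_F)\qquad\qquad d_F^j=m_F^j+m_F^{j-1}\quad\text{for all }j\leq h(F).
\]
\end{defi}

By Lemma \ref{lemlocal} c) and (S4), the space $U_F$ is zero if $r(F)$ is odd, and is definite of sign $(-1)^{r(F)/2}$ if $r(F)$ is even. We call any such space \emph{admissible} at $F$.

\begin{lemma}\label{lemext}
Let $V$ be a polarized sheaf on $\Sigma$, and let $F$ be maximal in $\cL\setminus\Sigma$. Then $V$ extends to a polarized sheaf on $\Sigma\cup\{F\}$ if and only if $(\HR_F)$ holds. In that case each admissible space is the space $U_F$ of exactly one extension, up to isomorphism.
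\end{lemma}

\begin{proof}
We drop $F$ from $r,h,X,Y$. By Lemma \ref{lemlocal} c), an extension forces $(\HR_F)$ and must be given by
\[
V_F=(X^h/Y^h,-b)\oplus U_F,\qquad
V(F)^j=\begin{cases}\{([x],x):x\in X^j\}&\text{if }j\leq h,\\ (V(F)^{r-1-j})^{\perp}&\text{if }j>h.\end{cases}
\]
Conversely, assume $(\HR_F)$ and take these formulas as a definition. The form on $V_F$ is nondegenerate by Lemma \ref{lemlocal} b). The space $V(F)^h$ is isotropic, so the filtration is increasing. Axiom (S3) is clear. So is (S2), except when $r$ is odd and $j=h$. In that case $U_F=0$ and $Y^h=(X^h)^\perp$, so $\dim V(F)=2\dim X^h$ and $V(F)^h$ is its own orthogonal.

For $j\leq h$, the space $V(F)^j\cap V({>}F)=X^j\cap Y^h$ contains $Y^j$ and lies in the radical of $b|_{X^j}$, which is $Y^j$. This proves (S1) for $j\leq h$. For $j>h$ it follows from \eqref{eqdual}, whose proof used only (S2). Finally, (S4) is $(\HR_F)$ for $j\leq h$, and it holds for $j>h$ because $V_F^j=V_F$ and $U_F$ is admissible.
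\end{proof}

\section{Main result about polarized sheaves}\label{secdel}

In this section we show that the obstruction in Lemma \ref{lemext} never occurs.

\begin{theo}\label{theoHR}
Let $\cL$ be a geometric lattice. Every polarized sheaf $V$ on $\cL\setminus\{\zero\}$ satisfies $(\HR_{\zero})$.
\end{theo}

\begin{proof}
We argue by induction on the cardinality of $\cL$. In rank $0$ there is nothing to prove.

\medskip\noindent\emph{Step 1: reduction to a single source.}
By induction the theorem holds for $[F,\un]$ whenever $F>\zero$. Hence, by Lemma \ref{lemext}, polarized sheaves on $\cL\setminus\{\zero\}$ are classified by arbitrary families of admissible spaces $(U_T)_{T>\zero}$. So $V$ is an orthogonal sum of polarized sheaves with one source each. As $d_{\zero}^j$ and $m_{\zero}^j$ are additive, we may assume that $V$ has a single source $T$. The formulas in the proof of Lemma \ref{lemext} then show that $V_G=0$ unless $G\leq T$.

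Suppose $T<\un$, with $r(T)=2c$. Lowering all filtration degrees by $c$ and multiplying $b$ by $(-1)^c$ turns $V$ into a polarized sheaf on $[\zero,T]\setminus\{\zero\}$ with the same condition $(\HR_{\zero})$, so we conclude by induction. Suppose next that $T=\un$ and that $\cL$ is Boolean. By the classification, $V$ is the restriction of a sheaf of Example \ref{exbool}, and Lemma \ref{lemext} gives $(\HR_{\zero})$. From now on $\un$ is the only source and $\cL$ is not Boolean.

\medskip\noindent\emph{Step 2: deleting an atom.}
View $\cL$ as the lattice of flats of a simple matroid on its set of atoms $E$. As $\cL$ is not Boolean, there is an atom $e$ such that $E\setminus e$ is not a flat. The flats of the deletion of $e$ form a smaller geometric lattice $\cL'=\{G\setminus e:G\in\cL\}$, again of rank $k$. Each $F\in\cL'$ has the same rank as its closure $\overline F\in\cL$. For $F\in\cL'\setminus\{\zero\}$ put
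\[
V'_F\coloneqq\bigoplus_{G\in\cL,\ G\setminus e=F}V_G .
\]
Then $V'(F)=V(\overline F)$, and we keep the filtration of this space, so that $V'$ satisfies (S2). Primed symbols will refer to $V'$.

The closures of the covers of $F$ in $\cL'$ are the flats $\overline F\vee a$ with $a\notin F\cup e$. Say that $F$ is \emph{split} if both $F$ and $F^+\coloneqq F\cup e$ belong to $\cL$. For instance $\zero$ is split. If $F$ is not split, then $V'_F=V_{\overline F}$ and the flats $\overline F\vee a$ are all the covers of $\overline F$. The axioms for $V'$ at $F$ are then those for $V$ at $\overline F$.

Let $F$ be split, and write $r=r(F)$ and $h=h(F)$. Now $F^+$ is the only other cover of $F$ in $\cL$, so
\[
V({>}F)=V_{F^+}\oplus V'({>}F),\qquad Y_F^j=V(F^+)^{j-1}+Y'^{\,j}_F .
\]
By (S1) we have $V(F^+)^{j-1}\cap V'({>}F)=Y_{F^+}^{j-1}$. This space lies in $Y'^{\,j}_F$, because every cover $F^+\vee a$ of $F^+$ also covers $F\vee a$. Therefore
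\begin{equation}\label{eqY}
Y_F^j\cap V'({>}F)=Y'^{\,j}_F,\qquad \dim Y_F^j=\dim Y'^{\,j}_F+\dim V_{F^+}^{j-1}.
\end{equation}
Taking orthogonals with \eqref{eqperp}, we find that $X_F^j$ projects onto $X'^{\,j}_F$ for every $j$. The kernel lies in $V(F^+)^j\cap V_{F^+}$, which is the orthogonal of $V_{F^+}^{r-2-j}$ in $V_{F^+}$. For $j\leq h$ this is zero: we have $r-2-j\geq h(F^+)$, and $F^+$ is not a source, since $F^+\neq\un$ by the choice of $e$. Hence
\begin{equation}\label{eqX}
X_F^j\xrightarrow{\ \sim\ }X'^{\,j}_F\quad\text{and}\quad d'^{\,j}_F=d_F^j+\dim V_{F^+}^{j-1}\qquad\text{for }j\leq h .
\end{equation}

\medskip\noindent\emph{Step 3: $V'$ is a polarized sheaf on $\cL'\setminus\{\zero\}$.}
Let $F>\zero$ be split. Axiom (S1) at $F$ follows from \eqref{eqY}. The projection $V(F)^h\to X_F^h\to X'^{\,h}_F$ is injective, which is (S3). So $V'$ is a sheaf.

We prove (S4) by downward induction on $F$. For $j\leq h$ it follows from Lemma \ref{lemlocal} c) and the theorem for the interval $[F,\un]$ of $\cL'$. We claim that for all $j$
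\begin{equation}\label{eqn}
\dim V'^{\,j}_F=\dim V_F^j+\dim V_{F^+}^{j-1},\qquad n'^{\,j}_F=n_F^j+n_{F^+}^{j-1}.
\end{equation}
For $j\leq h$ the first equality is \eqref{eqX}. The second follows from it by induction on $j$, since (S4) is known for all three spaces in this range. For $j>h$ both equalities hold because $V'^{\,j}_F=V_F\oplus V_{F^+}=V_F^j\oplus V_{F^+}^{j-1}$. Now \eqref{eqn} and (S4) for $V$ give (S4) for $V'$ at $F$ in every degree.

\medskip\noindent\emph{Step 4: counting squares.}
Take $F=\zero$, so that $F^+=e$. Let $j\leq h(\zero)$ and $\varepsilon\coloneqq(-1)^{k+j+1}=(-1)^{r(e)+j}$. An element $x\in X_{\zero}^j$ has components $x_e\in V_e^j$ and $x'\in X'^{\,j}_{\zero}$, and
\[
\varepsilon\, b(x',x')=\varepsilon\, b(x,x)-\varepsilon\, b(x_e,x_e).
\]
The map $x\mapsto x'$ is bijective by \eqref{eqX}, and $-\varepsilon b$ has $n_e^{j-1}$ positive squares on $V_e^j$ by (S4). So \eqref{eqind} gives
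\[
m'^{\,j}_{\zero}\leq m_{\zero}^j+n_e^{j-1}.
\]
Add this inequality to the one for $j-1$. By the theorem for $\cL'$, by (S4) at $e$ and by \eqref{eqX}, we get
\[
m_{\zero}^j+m_{\zero}^{j-1}\ \geq\ \big(m'^{\,j}_{\zero}+m'^{\,j-1}_{\zero}\big)-\big(n_e^{j-1}+n_e^{j-2}\big)\ =\ d'^{\,j}_{\zero}-\dim V_e^{j-1}\ =\ d_{\zero}^j .
\]
The opposite inequality is Lemma \ref{lemlocal} b).
\end{proof}

By Theorem \ref{theoHR} and Lemma \ref{lemext} there is a polarized sheaf $V$ on all of $\cL$ whose only source is $\un$, with $V_{\un}=\Q$. We will only need its associated graded spaces
\[
N(F)\coloneqq\gr V(F),\qquad S_F\coloneqq\gr V_F ,
\]
whose grading we call the \emph{weight}. For $F\leq G$, the projection $y_G$ induces a map $\varphi_G\colon N(F)\to N(G)$ which preserves the weight. The inclusion induces a map $\psi_F\colon N(G)\to N(F)$ which raises the weight by $\rk[F,G]$.

\begin{coro}\label{coroN}
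These spaces and maps have the following properties.
\begin{enumerate}[a)]
\item $S_{\un}=\Q$ in weight $0$, and for $F<\un$ the weights of $S_F$ lie in $[0,r(F)/2)$.
\item Let $H,H'$ cover $F$ and let $x\in N(H)$. Then $\varphi_{H'}\psi_Fx$ equals $0$ if $H'=H$, and $\psi_{H'}\varphi_{H\vee H'}x$ otherwise.
\item There are isomorphisms $N(F)\cong\bigoplus_{G\geq F}S_G$, with the weights of $S_G$ raised by $\rk[F,G]$, under which the maps $\psi$ are the inclusions of summands.
\item There are isomorphisms $N(F)\cong\bigoplus_{G\geq F}S_G^{\vee}$ under which the maps $\varphi$ are the projections. For $F<\un$ the summand $S_F^\vee$ has weights greater than $r(F)/2$.
\end{enumerate}
\end{coro}

\begin{proof}
By Lemma \ref{lemlocal} c) and downward induction, $V(F)^{-1}=0$ for all $F$. Since $\un$ is the only source, this gives a). For b), let $x\in V(H)^j$. Then $y_Hx=x$ is zero in $\gr^{j+1}V(H)$, and $y_{H'}x=y_{H\vee H'}x$.

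For c), choose a basis of each $V_G$ adapted to its filtration, and lift each basis vector of degree $i$ to $V(G)^i$. The lifts at all $G\geq F$ form a basis of $V(F)$, by triangularity. By (S1), the space $V(F)^j$ is spanned by $Y_F^j$ and the lifts at $F$ of degree at most $j$. By downward induction it is therefore spanned by the lifts at $G\geq F$ of degree at most $j-\rk[F,G]$.

By (S2), the form $b$ pairs weight $j$ of $N(F)$ perfectly with weight $r(F)-j$, and $\varphi$ is adjoint to $\psi$. So d) is the dual of c).
\end{proof}

\begin{rmk}
Let $p_G$ be the Poincar\'e polynomial of $S_G$. We have just seen that $\sum_{G\geq F}t^{\rk[F,G]}p_G(t)$ is palindromic of degree $r(F)$ for every $F$. Together with a), this characterizes the Kazhdan--Lusztig polynomials (\cite[Theorem 2.2]{BV}). So $P_{\cL}=p_{\zero}$, and its coefficients are non-negative.
\end{rmk}

\section{Koszulness of the Gerstenhaber operad}\label{seckos}

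On the intervals of a fixed finite bounded graded poset $P$, an operad in the sense of \cite{Coron} is an associative algebra $A=\bigoplus_{F\leq G}A(F,G)$, with $A(F,F)=\Q$ and with products $A(F,G)\otimes A(G,T)\to A(F,T)$. We use this language from now on. A left module is a family of spaces $M(F)$ with actions $A(F,G)\otimes M(G)\to M(F)$. It is \emph{free} if it is a sum of modules $A(-,G)$. The one-dimensional module supported at $G$ is written $\Q_G$.

\begin{defi}[Gerstenhaber operad]
The algebra $A=\Gerst$ is generated by two letters $C_{FH},L_{FH}\in A(F,H)$ for each cover $F\lessdot H$. For each interval $[F,G]$ of rank $2$, with $H$ and $H'$ in its interior, one imposes
\[
C_{FH}C_{HG}=C_{FH'}C_{H'G},\qquad \sum_{H}L_{FH}L_{HG}=0,
\]
\begin{equation}\label{eqleibniz}
C_{FH}L_{HG}=\sum_{H'\neq H}L_{FH'}C_{H'G}.
\end{equation}
The letters $C$ with the first relation define the algebra $\Com$. The letters $L$ with the second (Jacobi) relation define the algebra $\Lie$.
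\end{defi}

\begin{defi}[Bar construction, Koszulness]
For $F<T$, the complex $\bB([F,T])$ is the sum of the spaces
\[
A(G_0,G_1)\otimes\cdots\otimes A(G_{n-1},G_n),\qquad F=G_0<\cdots<G_n=T,
\]
placed in degree $\rk[F,T]-n$. Its differential is $\sum_{q=1}^{n-1}(-1)^{q-1}\partial_q$, where $\partial_q$ erases $G_q$ by multiplying the two adjacent factors. Its cohomology in degree $\rk[F,T]-n$ is $\Tor_n^A(\Q_F,\Q_T)$. The algebra $A$ is \emph{Koszul} if all these complexes have cohomology in degree $0$ only.
\end{defi}

Let $P=\cL$ be a geometric lattice. The order complex of each open interval of $\cL$ has reduced homology in its top dimension only (\cite{Folkman}). The bar complexes of the incidence algebra of $\cL$ compute this homology, so that algebra is Koszul (see also \cite{Polo} and \cite{Woodcock}). A Koszul algebra is quadratic, and its Koszul complex is exact (\cite[Corollary 2.3.3 and Theorem 2.6.1]{BGS}). Hence $\Com$ is the incidence algebra. Its quadratic dual is $\Lie$, so for $F<T$ the dual of its Koszul complex is an exact sequence
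\begin{equation}\label{eqkos}
0\to\Lie(F,F)\to\bigoplus_{F\lessdot G\leq T}\Lie(F,G)\to\cdots\to\bigoplus_{F\leq G\lessdot T}\Lie(F,G)\to\Lie(F,T)\to0,
\end{equation}
in which $\lambda\in\Lie(F,G)$ is sent to $\sum_{G\lessdot H\leq T}\lambda L_{GH}$.

The next proposition is proved in \cite{Coron} with Gr\"obner bases and Orlik--Solomon algebras. We check instead that \eqref{eqleibniz} is a distributive law, in the sense of \cite{Markl}.

\begin{prop}\label{propkos}
On a geometric lattice, multiplication is an isomorphism
\[
\bigoplus_{F\leq G\leq T}\Lie(F,G)\otimes\Com(G,T)\xrightarrow{\ \sim\ }A(F,T),
\]
and $A=\Gerst$ is Koszul.
\end{prop}

\begin{proof}
First impose only \eqref{eqleibniz}. Read from left to right, it is a terminating rewriting rule without overlaps. So the words $L\cdots LC\cdots C$ form a basis of the resulting algebra (\cite{Bergman}). Let $J$ be the span of the products $\lambda\gamma$, where $\lambda$ involves only letters $L$, where $\gamma$ involves only letters $C$, and where one of the two lies in the ideal of relations of $\Lie$ or of $\Com$. We must show that $J$ is a two-sided ideal. In an interval $[F,T]$ of rank $3$, with $H,H'$ atoms and $G,G'$ coatoms, two applications of \eqref{eqleibniz} give
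\begin{align*}
C_{FH}\sum_{G>H}L_{HG}L_{GT}&=\sum_{G'\not>H}\Big(\sum_{H'<G'}L_{FH'}L_{H'G'}\Big)C_{G'T},\\
C_{FH}C_{HG}L_{GT}&=\sum_{H'\not<G}L_{FH'}\,C_{H',H\vee H'}\,C_{H\vee H',T}.
\end{align*}
By the first formula, moving a letter $C$ across a relation of $\Lie$ produces relations of $\Lie$. In the second the range of summation does not depend on $H$, so moving a letter $L$ across a relation of $\Com$ produces relations of $\Com$. Thus $J$ is stable under left multiplication by $C$ and right multiplication by $L$. It is clearly stable under the other two multiplications, which proves the first claim.

In particular $A$ is free as a right $\Com$-module. Put $\Lambda_G\coloneqq A\otimes_{\Com}\Q_G$. This is $\Lie(-,G)$, and the letters $C$ act on it by zero because of \eqref{eqleibniz}. The group $\Tor_n^A(\Q_F,\Lambda_G)=\Tor_n^{\Com}(\Q_F,\Q_G)$ vanishes unless $n=\rk[F,G]$. By \eqref{eqkos}, the $A$-module $\Q_T$ has a resolution whose $p$-th term is the sum of the $\Lambda_G$ with $\rk[G,T]=p$. Hence $\Tor_n^A(\Q_F,\Q_T)$ vanishes unless $n=\rk[F,T]$.
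\end{proof}

\section{Application to the KLS complexes}\label{secKLS}

\subsection{Reminders}

Let $P$ have rank $k\geq1$. We split each factor $A(G_{q-1},G_q)$ in $\bB(P)$ according to its numbers of letters $C$ and $L$. In one of the resulting summands, the \emph{height} of $G_q$ is the number of $L$'s minus the number of $C$'s in the factors above $G_q$. Let $\tau$ be the height of $\zero$. The elements $G_1,\dots,G_{n-1}$ are called \emph{interior}.

\begin{defi}[KLS complexes, {\cite[Definition 5.4]{Coron}}]\label{defKLS}
Each of the following complexes is the sum of the summands of $\bB(P)$ which satisfy the stated condition. A subscript $(i)$ denotes its part of weight $i$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
 & \RKLS & \iLKLS & \iRKLS & \LKLS\\ \hline
\text{all interior heights are} & >0 & >\tau & <0 & <\tau\\
\text{the weight counts the letters} & C & L & L & C
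\end{array}
\]
\end{defi}

These are subcomplexes, since erasing an element does not change the other heights. Exchanging the roles of the two letters exchanges the first two columns with the last two. In weight $k/2$ we have $\tau=0$, and so
\begin{equation}\label{eqhalf}
\RKLS_{(k/2)}=\iLKLS_{(k/2)},\qquad \iRKLS_{(k/2)}=\LKLS_{(k/2)} .
\end{equation}

\subsection{Acyclicity in half weight}

The following criterion is an algebraic counterpart of the characterization of intersection complexes by their stalks and costalks (\cite{GM}). Its statement and proof use no cohomological grading: the homology of a square-zero map $d$ is $\ker d/\operatorname{im}d$.

\begin{lemma}\label{lemcrit}
Let the weight count the letters $C$ (resp.\ $L$). Let
$K=\bigoplus_GA(-,G)\otimes S_G$
be a free weight-graded $A$-module, with $S_{\un}=\Q$ in weight $0$. Let $d$ be an $A$-linear, weight-preserving, square-zero endomorphism of $K$ which sends each $S_G$ into the summands indexed by $G'>G$. Suppose that for all $G<\un$
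\begin{itemize}
\item the weights of $S_G$ are less than $r(G)/2$,
\item the weights of the homology of $K(G)$ are greater than $r(G)/2$.
\end{itemize}
If $k$ is even, then $\RKLS_{(k/2)}(P)$ (resp.\ $\iRKLS_{(k/2)}(P)$) is acyclic.
\end{lemma}

\begin{proof}
Consider the bar complex with coefficients in $K$,
\[
D(F)\coloneqq\bigoplus_{n\geq0}\ \bigoplus_{F=G_0<\cdots<G_n}A(G_0,G_1)\otimes\cdots\otimes A(G_{n-1},G_n)\otimes K(G_n),
\]
with differential $\sum_{q=1}^n(-1)^{q-1}\partial_q+(-1)^nd$. With coefficients in $A(-,G)$ for some $G>F$ this complex would be acyclic, because $\partial_n$ identifies the terms with $G_n=G$ with the remaining terms. Filtering $K$ by the rank of the index $G$, we see that the homology of $D(F)$ is $S_F$.

In a homogeneous summand of $D(\zero)$, call $G_q$ \emph{bad} if $\zero<G_q<\un$ and the factors to the right of $G_q$, including $K(G_n)$, have total weight at least $r(G_q)/2$. The summands without bad elements form a subcomplex $Z$. Filter $D(\zero)/Z$ by the rank of the lowest bad element, which the differential cannot decrease. Each graded piece is a sum of tensor products of some complex with a part of some $D(G)$ of weight at least $r(G)/2$, where $G<\un$. These parts are acyclic by the first hypothesis. So $Z$ has homology $S_{\zero}$.

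Let $Z'\subset Z$ be the subcomplex where $G_n\neq\un$, and filter it by $n$. The piece $n=0$ is $K(\zero)$. The other pieces are sums of parts of the $K(G_n)$ of weight less than $r(G_n)/2$, which are acyclic by the second hypothesis. So $Z'$ has the homology of $K(\zero)$.

It follows that $Z$ and $Z'$ are both acyclic in weight $k/2$, and so is $Z/Z'$. Since $K(\un)=\Q$, this quotient is $\RKLS(P)$ (resp.\ $\iRKLS(P)$).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theomain} ii)]
By \eqref{eqhalf} it is enough to find one module $K$ for each choice of weight.

First let the weight count the letters $C$. By Corollary \ref{coroN} c), the maps $\psi$ make $N$ a free $\Com$-module generated by the spaces $S_G$. So $K\coloneqq A\otimes_{\Com}N$ is the free $A$-module on the same generators, and these have the required weights by Corollary \ref{coroN} a). Define
\[
d(a\otimes x)\coloneqq\sum_{H\gtrdot G}aL_{GH}\otimes\varphi_Hx\qquad\big(a\in A(F,G),\ x\in N(G)\big).
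\]
This is well defined. Indeed, for $F\lessdot H$ and $x\in N(H)$, Corollary \ref{coroN} b) and \eqref{eqleibniz} give
\[
d(1\otimes\psi_Fx)=\sum_{G\gtrdot H}\ \sum_{\substack{F\lessdot H'\lessdot G\\ H'\neq H}}L_{FH'}C_{H'G}\otimes\varphi_Gx=\sum_{G\gtrdot H}C_{FH}L_{HG}\otimes\varphi_Gx=d(C_{FH}\otimes x).
\]
The Jacobi relation gives $d^2=0$. By Proposition \ref{propkos} and Corollary \ref{coroN} d),
\[
K(F)=\bigoplus_{G\geq F}\Lie(F,G)\otimes N(G)\cong\bigoplus_{T\geq F}\Big(\bigoplus_{F\leq G\leq T}\Lie(F,G)\Big)\otimes S_T^\vee ,
\]
and $d$ acts on each bracket as in \eqref{eqkos}. So the homology of $K(F)$ is $S_F^\vee$, whose weights exceed $r(F)/2$ for $F<\un$.

Now let the weight count the letters $L$. Take $K\coloneqq A\otimes_{\Com}R$, where $R$ is the minimal free resolution of the $\Com$-module $\Q_{\un}$. All generators have weight $0$. As $A$ is free over $\Com$, the homology of $K(F)$ is $\Lambda_{\un}(F)=\Lie(F,\un)$, which has weight $r(F)$.
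\end{proof}

\subsection{The other weights}

Together with Proposition \ref{propkos}, the next result completes the proof of Theorem \ref{theomain}. The idea of cutting a chain at its lowest heights is taken from \cite{Coron}.

\begin{prop}\label{propformal}
Let $P$ be a finite bounded graded poset on which $\Gerst$ is Koszul. If Statement ii) of Theorem \ref{theomain} holds for all intervals of $P$, then so does Statement i).
\end{prop}

\begin{proof}
We treat $\RKLS$ and $\iLKLS$; the other two follow by exchanging the letters in the argument. Let $\bB$ be the part of $\bB(P)$ with $i$ letters $C$, where $0\leq i\leq k$ and $\tau=k-2i\neq0$. Let $\bB_{>s}$ be the subcomplex where all interior heights exceed $s$. Then $\RKLS_{(i)}=\bB_{>0}$ and $\iLKLS_{(k-i)}=\bB_{>\tau}$. Write $[\,\cdot\,]$ for the truth value of an inequality. We must show that, for $\{s,s'\}=\{0,\tau\}$, the cohomology of $\bB_{>s}$ lies in degree
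\[
\delta\coloneqq i+s-[s>s'] .
\]
Note that $0\leq\delta\leq k-1$. We argue by induction on the rank.

Filter $\bB_{>t-1}/\bB_{>t}$ by the number of interior elements of height $t$, and cut the chains at these elements. Each graded piece becomes a sum of tensor products of KLS complexes of proper intervals. The bottom factor is the part of $\RKLS$ of total height $\tau-t$. The top factor is the part of $\iLKLS$ of total height $t$. Any factor in between is $\RKLS$ in half weight. By ii) and \eqref{eqhalf}, the product is acyclic unless it has exactly two factors and $t\notin\{0,\tau\}$. In that case, by induction and the K\"unneth formula, its cohomology lies in degree
\[
i+t-[t>0]-[t>\tau].
\]
For $t\notin\{s,s'\}$, this number is at least $\delta$ if $t>s$, and at most $\delta-1$ if $t<s$.

For large $t$ the complex $\bB_{>t}$ only involves the chain $\zero<\un$, so it sits in degree $k-1\geq\delta$. Therefore $\bB_{>s}$ has no cohomology in degrees less than $\delta$, and $\bB/\bB_{>s}$ has none in degrees at least $\delta$. For $p>\delta$, the outer terms of the exact sequence
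\[
H^{p-1}(\bB/\bB_{>s})\to H^p(\bB_{>s})\to H^p(\bB)
\]
vanish, the right one by Koszulness. Hence $H^p(\bB_{>s})=0$.
\end{proof}

Hypothesis ii) cannot be removed from Proposition \ref{propformal}.

\begin{ex}[Koszulness is not sufficient]\label{excounter}
Consider the double cover of the boundary of a tetrahedron $1234$, branched at the vertices $1$ and $2$. It is a $2$-sphere with $6$ vertices, $12$ edges and $8$ triangles: the vertices $1$ and $2$ have one lift each, and every other face has two. Let $P$ be its face poset with $\zero$ and $\un$ adjoined. It has rank $4$, and the order complexes of its open intervals are spheres. The covering map labels each $G\in P$ by a subset $c(G)\subset\{1,2,3,4\}$, whose elements we call colours. Each cover relation adds one colour. Each interval of rank $2$ has two maximal chains, which add the same two colours in opposite orders.

A word in $A(F,G)$ is thus a maximal chain of $[F,G]$ together with the set $I\subset c(G)\setminus c(F)$ of colours carrying the letter $L$. The relations say that changing one element of the chain while keeping $I$ multiplies the word by $-1$ if two colours of $I$ are exchanged, and by $1$ otherwise. Such changes connect all maximal chains. Sending a word to the ordered wedge product of its colours in $I$ therefore identifies $A(F,G)$ with the exterior algebra on $c(G)\setminus c(F)$, compatibly with products. It follows that $\bB([F,G])$ is a direct sum, indexed by the sets $I$, of copies of the augmented chain complex of the open interval $(F,G)$. So $\Gerst$ is Koszul on the collection of intervals of $P$.

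The summand of $\RKLS_{(2)}(P)$ indexed by $I=\{3,4\}$ is the augmented chain complex of the subposet of elements labelled $1$, $2$, $12$, $123$ or $124$. Each triangle in this subposet lies above exactly one of the two edges labelled $12$. So the subposet retracts onto the circle formed by these two edges, and $\RKLS_{(2)}(P)$ is not acyclic.
\end{ex}

\begin{rmk}
In this example Statement ii) holds for the intervals of rank $2$. The inductive argument for ii) in \cite{Coron} uses only that base case and Koszulness, so it cannot be complete as written: the higher differentials which are claimed there to vanish do not all vanish for $P$. For geometric lattices, the missing input is supplied by Theorem \ref{theoHR}.
\end{rmk}

We close with two comments on the scope of the method.

\begin{discussion}[What about other fields?]
Proposition \ref{propkos}, Lemma \ref{lemcrit} and Proposition \ref{propformal} hold over any field. The ordering of $\Q$ is used only to construct the sheaf $V$. Some restriction is needed: for a lattice of rank $2$ with $n$ atoms, the form on the line $X_{\zero}^0$ is $1-n$, and ii) fails when the characteristic divides $n-1$. The modules which take the place of $N$ in positive characteristic are studied in \cite{Parity}.
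\end{discussion}

\begin{discussion}[What about the hard Lefschetz theorem?]
The positivity proved here concerns only the spaces $V_F$. It does not include the global hard Lefschetz theorem of \cite{SHT}, from which the top-heavy inequalities follow. It would be interesting to know whether a similar count of squares reaches that statement.
\end{discussion}

\begin{thebibliography}{99}

\bibitem[Amini et al., 2025]{AHL}
Amini, O., Huh, J., and Larson, M. (2025). A decomposition theorem for Lefschetz modules. arXiv:2511.02026.

\bibitem[Beilinson et al., 1996]{BGS}
Beilinson, A., Ginzburg, V., and Soergel, W. (1996). Koszul duality patterns in representation theory. \emph{J. Amer. Math. Soc.}, 9:473--527.

\bibitem[Bergman, 1978]{Bergman}
Bergman, G.~M. (1978). The diamond lemma for ring theory. \emph{Adv. Math.}, 29:178--218.

\bibitem[Braden et al., 2026a]{SHT}
Braden, T., Huh, J., Matherne, J.~P., Proudfoot, N., and Wang, B. (2026a). Singular Hodge theory for combinatorial geometries. \emph{J. Amer. Math. Soc.} arXiv:2010.06088.

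\bibitem[Braden et al., 2026b]{Parity}
Braden, T., Huh, J., Matherne, J.~P., Proudfoot, N., and Wang, B. (2026b). The parity module of a matroid. arXiv:2610.20234.

\bibitem[Braden and Proudfoot, 2025]{BP}
Braden, T. and Proudfoot, N. (2025). Intersection cohomology without spaces. arXiv:2510.09488.

\bibitem[Braden and Vysogorets, 2020]{BV}
Braden, T. and Vysogorets, A. (2020). Kazhdan--Lusztig polynomials of matroids under deletion. \emph{Electron. J. Combin.}, 27(1):P1.17.

\bibitem[Coron, 2025]{Coron}
Coron, B. (2025). Operadic Kazhdan--Lusztig--Stanley theory. \emph{Int. Math. Res. Not.}, 2025(3):rnaf009. arXiv:2402.09905.

\bibitem[Elias et al., 2016]{EPW}
Elias, B., Proudfoot, N., and Wakefield, M. (2016). The Kazhdan--Lusztig polynomial of a matroid. \emph{Adv. Math.}, 299:36--70.

\bibitem[Elias and Williamson, 2014]{EW}
Elias, B. and Williamson, G. (2014). The Hodge theory of Soergel bimodules. \emph{Ann. of Math.}, 180:1089--1136.

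\bibitem[Folkman, 1966]{Folkman}
Folkman, J. (1966). The homology groups of a lattice. \emph{J. Math. Mech.}, 15:631--636.

\bibitem[Goresky and MacPherson, 1983]{GM}
Goresky, M. and MacPherson, R. (1983). Intersection homology II. \emph{Invent. Math.}, 72:77--129.

\bibitem[Karu, 2004]{Karu}
Karu, K. (2004). Hard Lefschetz theorem for nonrational polytopes. \emph{Invent. Math.}, 157:419--447.

\bibitem[Kazhdan and Lusztig, 1979]{KL}
Kazhdan, D. and Lusztig, G. (1979). Representations of Coxeter groups and Hecke algebras. \emph{Invent. Math.}, 53:165--184.

\bibitem[Markl, 1996]{Markl}
Markl, M. (1996). Distributive laws and Koszulness. \emph{Ann. Inst. Fourier}, 46:307--323.

\bibitem[McMullen, 1993]{McMullen}
McMullen, P. (1993). On simple polytopes. \emph{Invent. Math.}, 113:419--444.

\bibitem[Polo, 1995]{Polo}
Polo, P. (1995). On Cohen--Macaulay posets, Koszul algebras and certain modules associated to Schubert varieties. \emph{Bull. London Math. Soc.}, 27:425--434.

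\bibitem[Stanley, 1992]{Stanley}
Stanley, R.~P. (1992). Subdivisions and local $h$-vectors. \emph{J. Amer. Math. Soc.}, 5:805--851.

\bibitem[Williamson, 2016]{Williamson}
Williamson, G. (2016). Local Hodge theory of Soergel bimodules. \emph{Acta Math.}, 217:341--404.

\bibitem[Woodcock, 1998]{Woodcock}
Woodcock, D. (1998). Cohen--Macaulay complexes and Koszul rings. \emph{J. London Math. Soc.}, 57:398--410.

\end{thebibliography}

\end{document}
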